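\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\lap}{\Delta^{\alpha/2}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\ve}{\varepsilon}
\newcommand{\tx}{\widetilde{x}}

\begin{document}

\title{Martin kernel for fractional Laplacian in cones:\\ convergent expansion and exact degree\footnote{MSC: 31B25, 35R11, 60J45, 33E10. Key words and phrases: fractional Laplacian, Martin kernel, cone, torsional rigidity, Heun equation.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
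We expand the homogeneity degree of the Martin kernel of the fractional Laplacian for narrow cones into a convergent double series. The cross-section of the cone may be any bounded open set. For right circular cones of every angle we express the kernel and its degree through Heun's equation, and we deduce the fractional Friedland--Hayman inequality.
\end{abstract}

\section{Introduction and main results}

Let $d\ge2$ and $0<\alpha<2$. Throughout,
\[
n=d-1,\qquad p=d-1+\alpha .
\]
Let $\sigma$ be the surface measure on the unit sphere $\Sp\subset\R^d$. A \emph{cone} is a set $\Gamma=\{r\theta: r>0,\ \theta\in\Omega\}$, where $\Omega\subset\Sp$ is open and nonempty and $\sigma(\Sp\setminus\Omega)>0$. Let $X$ be the isotropic $\alpha$-stable L\'evy process, with generator $\lap$, and let $\tau_B$ be its first exit time from $B$. By \cite[Theorem~3.2]{BB} there is, up to a constant factor, exactly one nonzero function $M\ge 0$ which vanishes off $\Gamma$ and satisfies
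\begin{equation}\label{eq:M}
M(x)=\mathbb E_xM(X_{\tau_B}),\qquad x\in B,
\end{equation}
for all bounded open $B\subset\Gamma$. This is the Martin kernel of $\Gamma$. It is locally bounded and homogeneous of degree $\beta=\beta(\Gamma)\in(0,\alpha)$. For the right circular cone
\[
\Gamma_\Theta=\{x=(\tx,x_d)\in\R^n\times\R:\ x_d>|x|\cos\Theta\},\qquad 0<\Theta<\pi,
\]
we write $\beta(\Theta)=\beta(\Gamma_\Theta)$ and $B_\Theta=\Gamma_\Theta\cap\Sp$. Recall that $\beta(\pi/2)=\alpha/2$.

The number $\beta/\alpha$ is the critical order of integrability of $\tau_\Gamma$, and $\beta$ enters the estimates of the Green function and the asymptotics of the heat kernel of the cone \cite{BB,Mi,BPW}. It was characterized as an eigenvalue and estimated in \cite{DB,Ku,MH}, and its limit as $\alpha\to2$ was found in \cite{TTV}. For narrow cones, Bogdan, Siudeja and St\'os \cite{BSS} proved that
\begin{equation}\label{eq:BSS}
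\beta(\Theta)=\alpha-\Theta^{p}\big[B_{d,\alpha}+O(\omega(\Theta))\big],\qquad
B_{d,\alpha}=\frac{\Gamma(\frac{p+1}2)\sin\frac{\pi\alpha}2}{\pi^{3/2}\Gamma(\frac p2)}\,B\Big(1+\frac\alpha2,\frac n2\Big),
\end{equation}
where $\omega(\Theta)$ is $\Theta^\alpha$, $\Theta|\log\Theta|$ or $\Theta$ for $\alpha<1$, $\alpha=1$ or $\alpha>1$, respectively. We know of no later sharpening of \eqref{eq:BSS}. We shall replace the error term by a convergent series, remove the assumption of circular symmetry, and determine $\beta(\Theta)$ for all $\Theta$.

We speak of the \emph{logarithmic case} if $p$ is an even integer, that is, if $\alpha=1$ and $d$ is even. We let
\[
\varrho(\Theta)=\begin{cases}\Theta^p\log(1/\Theta)&\text{in the logarithmic case},\\ \Theta^p&\text{otherwise}.\end{cases}
\]

\begin{theorem}\label{thm:caps}
There is a real power series $F(z,Y)=1+c_1z+c_2Y+\cdots$, convergent near $(0,0)$, such that for all small $\Theta>0$,
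\[
\beta(\Theta)=\alpha-B_{d,\alpha}\,\Theta^{p}\,F\big(\Theta^2,\varrho(\Theta)\big).
\]
With $\psi$ denoting the digamma function,
\begin{align*}
c_1&=\frac p4\Big(\frac13+\frac{\alpha}{p-2}-\frac{n}{p+2}\Big)\quad\text{if }p\ne2,\qquad c_1=\log 2-\frac13\quad\text{if }p=2,\\
c_2&=\begin{cases}2B_{d,\alpha}&\text{in the logarithmic case},\\
B_{d,\alpha}\big[\psi(1)-\psi(p+1)-\pi\cot\frac{\pi p}2\big]&\text{otherwise}.\end{cases}
\end{align*}
\end{theorem}

Thus $\omega(\Theta)$ in \eqref{eq:BSS} may be replaced by $\Theta^2$ if $p>2$, by $\Theta^2|\log\Theta|$ if $p=2$, and by $\Theta^{1+\alpha}$ if $p<2$. These orders are exact unless the corresponding explicit coefficient vanishes. For instance, for $d=2$ and $\alpha=1$,
\[
\beta(\Theta)=1-\frac{\Theta^2}4-\frac{\Theta^4}8\Big(\log\frac4\Theta-\frac23\Big)+O(\Theta^6\log^2\Theta).
\]

To discuss general cones, we let $\A_k=\alpha2^{\alpha-1}\pi^{-k/2}\Gamma(\frac{k+\alpha}2)/\Gamma(1-\frac\alpha2)$ and $c_0=\Gamma(\frac p2)/\Gamma(\frac{n-\alpha}2)$, with $c_0=0$ if $n=\alpha$. We consider the quadratic forms
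\begin{align*}
\E(g)&=\frac{\A_n}2\iint_{\R^n\times\R^n}\frac{(g(x)-g(y))^2}{|x-y|^p}\,dx\,dy,\\
\E_\Sp(\phi)&=\frac{\A_n}2\iint_{\Sp\times\Sp}\frac{(\phi(\theta)-\phi(\eta))^2}{|\theta-\eta|^p}\,\sigma(d\theta)\sigma(d\eta)+c_0\int_\Sp\phi^2\,d\sigma,
\end{align*}
and the \emph{torsional rigidities} of open sets $D\subset\R^n$ and $\Omega\subset\Sp$,
\[
T(D)=\sup_{0\ne g\in C_c^\infty(D)}\frac{(\int g\,dx)^2}{\E(g)},\qquad
T_\Sp(\Omega)=\sup_{0\ne \phi\in C_c^\infty(\Omega)}\frac{(\int\phi\,d\sigma)^2}{\E_\Sp(\phi)}.
\]
The next result needs neither regularity nor connectedness.

\begin{theorem}\label{thm:general}
{\rm(i)} Let $D\subset\R^n$ be nonempty, bounded and open, and let $\Gamma^\ve=\{x: x_d>0,\ \tx\in\ve x_dD\}$. There is a function $F_D$, real analytic near $(0,0)$, such that $F_D(0,0)=\A_dT(D)$ and
\[
\beta(\Gamma^\ve)=\alpha-\ve^pF_D\big(\ve^2,\varrho(\ve)\big)\qquad\text{for all small }\ve>0 .
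\]
{\rm(ii)} There are $\Theta_0,C>0$, depending only on $d$ and $\alpha$, such that for every cone with $\sigma(\Omega)=\sigma(B_\Theta)$ and $\Theta\le\Theta_0$,
\[
\Big|\frac{\alpha-\beta(\Gamma)}{\A_dT_\Sp(\Omega)}-1\Big|\le C\big(\Theta^2+\varrho(\Theta)\big).
\]
\end{theorem}

We return to circular cones, now of arbitrary angle $\Theta\ne\pi/2$. Let
\[
c=|\cos\Theta|,\qquad P(x)=(1-x^2)(x^2-c^2),\qquad m(x)=(1-x^2)^{(d-3)/2}|x^2-c^2|^{-\alpha/2}.
\]
The following ordinary differential equation is Heun's equation in the variable $x^2$:
\begin{equation}\label{eq:Heun}
(Pmf')'+(\Lambda x^2-q)\,mf=0 .
\end{equation}
We call a solution \emph{regular} at an endpoint $x_0$ if it extends analytically across $x_0$, and \emph{vanishing} at $x_0$ if its quotient by $|x-x_0|^{\alpha/2}$ does.

\begin{theorem}\label{thm:exact}
Let $\Theta\in(0,\pi)$, $\Theta\ne\pi/2$. There is exactly one pair $(\Lambda,q)\in\R^2$ for which \eqref{eq:Heun} has positive solutions $f$ on $(c,1)$ and $g$ on $(-c,c)$ such that
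\begin{itemize}
\item $f$ is regular at $1$, and at $c$ it is vanishing if $\Theta<\pi/2$ and regular if $\Theta>\pi/2$;
\item $g$ is regular at $c$ and vanishing at $-c$.
\end{itemize}
For this pair $\beta(\beta+d-\alpha)=\Lambda$, where $\beta=\beta(\Theta)$. Up to a constant factor, for $\theta\in\Sp$,
\begin{equation}\label{eq:profile}
M(\theta)=\begin{cases}f(\theta_d)g(c),&\theta_d\ge c,\\ f(c)g(\theta_d),&|\theta_d|\le c,\\ 0,&\theta_d\le -c.\end{cases}
\end{equation}
Moreover,
\begin{equation}\label{eq:min}
\beta(\beta+d-\alpha)=\min\frac{\int_c^1P f'^2\,m\,dx+\int_{-c}^c|P|\,g'^2\,m\,dx}{\int_c^1x^2f^2\,m\,dx-\int_{-c}^cx^2g^2\,m\,dx},
\end{equation}
where the minimum is over locally absolutely continuous $f$, $g$ with $\int_c^1f^2m=\int_{-c}^cg^2m=1$, $g(-c)=0$ and, if $\Theta<\pi/2$, $f(c)=0$.
\end{theorem}

This is a counterpart of the description of the Brownian exponent by Legendre functions. Like that description, it is implicit: we do not obtain $\beta(\Theta)$ in closed form. It does yield the following inequality, valid in the whole range of angles.

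\begin{corollary}\label{cor:FH}
For every $\Theta\in(0,\pi)$ we have $\beta(\Theta)+\beta(\pi-\Theta)\ge\alpha$.
\end{corollary}

For $\alpha=2$ this is due to Friedland and Hayman \cite{FH}. By symmetrization, one half of the infimum of the above sum is the exponent $\nu^{ACF}_{\alpha/2}$ in the fractional Alt--Caffarelli--Friedman monotonicity formula of \cite{TVZ}. Corollary~\ref{cor:FH} therefore confirms the conjecture $\nu^{ACF}_{\alpha/2}=\alpha/2$. We refer to \cite[Section~1.1]{TTV} for the reduction to circular cones, the conjecture and the earlier lower bounds.

Let us describe the method and its sources. Like \cite{BSS}, we start from the action of $\lap$ on $\lambda$-homogeneous functions, as computed in \cite{BB}, but we use quadratic forms in place of barriers. For $\lambda=(\alpha-n)/2$ the resulting form on $\Sp$ is exactly $\E_\Sp$, which is conformally equivalent to $\E$. For $\lambda$ near $\alpha$ it differs from $\E_\Sp$ by a small integral form and by a term of rank one with coefficient $\A_d/(\alpha-\lambda)$. This gives a scalar equation for $\alpha-\beta$. A quotient of the same type as $T_\Sp$ appears in \cite{TTV} in the limit $\alpha\to2$. We solve the equation by treating $\ve^2$ and $\varrho(\ve)$ as independent complex variables, a device known from local problems in singularly perturbed domains, see \cite{CDDM}.

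Theorem~\ref{thm:exact} comes from separating variables in the Caffarelli--Silvestre extension \cite{CS} in sphero-conal coordinates. For $d=2$ and $\alpha=1$ this is the classical solution of the potential problem for a plane sector by Lam\'e functions \cite{KL,ML}, and asymptotic formulas for that case are given in \cite{ML}. Volkmer \cite{Vo} used the same coordinates to construct polynomial solutions of equations with power weights. The proof of Corollary~\ref{cor:FH} is an instance of the $P$-function method \cite{Sp}.

The theorems are proved in Section~\ref{sec:main}. The proofs of the lemmas stated there and of Corollary~\ref{cor:FH} are postponed to Section~\ref{sec:tech}.

\section{Homogeneous harmonic functions}\label{sec:main}

\subsection{Decomposition of the fractional Laplacian}

Unless we say otherwise, constants depend only on $d$ and $\alpha$. We use the same letter for a quadratic form and for its symmetric bilinear form. For $\theta,\eta\in\Sp$, $s=|\theta-\eta|$ and $-d<\lambda<\alpha$ we let
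\begin{equation}\label{eq:u}
u_\lambda(s)=\int_0^\infty\frac{r^{d+\lambda-1}\,dr}{|r\theta-\eta|^{d+\alpha}}
=\int_\R\frac{\cosh\big((\lambda+\frac{d-\alpha}2)v\big)}{\big(4\sinh^2\frac v2+s^2\big)^{(p+1)/2}}\,dv .
\end{equation}
The second formula follows by substituting $r=e^v$. It shows that $u_\lambda$ increases in $\lambda\in[0,\alpha)$.

Let $\phi$ be bounded on $\Sp$ and $C^2$ near $\eta$, and let $\Phi(x)=|x|^\lambda\phi(x/|x|)$. By \cite[(37)]{BB}, see also \cite[Lemma~2.1]{BSS},
\[
\lap\Phi(\eta)=\A_d\,\mathrm{p.v.}\!\int_\Sp[\phi(\theta)-\phi(\eta)]u_\lambda\,\sigma(d\theta)+\nu_\lambda\phi(\eta),\qquad \nu_\lambda=\A_d\int_\Sp(u_\lambda-u_0)\,\sigma(d\theta).
\]
Thus $\lap|x|^\lambda=\nu_\lambda|x|^{\lambda-\alpha}$, and it is well known (see, e.g., \cite{DKK}) that
\begin{equation}\label{eq:nu}
\nu_\lambda=-2^\alpha\frac{\Gamma(\frac{d+\lambda}2)\Gamma(\frac{\alpha-\lambda}2)}{\Gamma(\frac{d+\lambda-\alpha}2)\Gamma(-\frac\lambda2)} .
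\end{equation}
We define
\[
Q_\lambda(\phi)=\frac{\A_d}2\iint(\phi(\theta)-\phi(\eta))^2u_\lambda\,\sigma(d\theta)\sigma(d\eta)-\nu_\lambda\int\phi^2\,d\sigma .
\]
If $\chi$ is smooth and $\phi$ is bounded and smooth near the support of $\chi$, then
\begin{equation}\label{eq:weak}
Q_\lambda(\phi,\chi)=-\int_\Sp\chi\,\lap\Phi\,d\sigma .
\end{equation}
Furthermore,
\begin{equation}\label{eq:diff}
Q_\lambda(\phi)-Q_{\lambda'}(\phi)=-\A_d\iint(u_\lambda-u_{\lambda'})\phi(\theta)\phi(\eta)\,\sigma(d\theta)\sigma(d\eta).
\end{equation}

\begin{lemma}\label{lem:var}
For every cone, $\inf\{Q_\beta(\phi):\phi\in C_c^\infty(\Omega),\ \|\phi\|_2=1\}=0$.
\end{lemma}

Let $\lambda_0=(\alpha-n)/2$. Substituting $2\sinh(v/2)$ in \eqref{eq:u} we get
\[
u_{\lambda_0}(s)=\kappa s^{-p},\qquad \kappa=\sqrt\pi\,\Gamma(\tfrac p2)/\Gamma(\tfrac{p+1}2)=\A_n/\A_d .
\]
By \eqref{eq:nu} and the duplication formula, $\nu_{\lambda_0}=-c_0$. Hence $Q_{\lambda_0}=\E_\Sp$. For $0<\mu\le\alpha$ we let
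\[
k_\mu(s)=u_{\alpha-\mu}(s)-\kappa s^{-p}-\frac1\mu,\qquad K_\mu(\phi)=\A_d\iint k_\mu(|\theta-\eta|)\phi(\theta)\phi(\eta)\,\sigma(d\theta)\sigma(d\eta).
\]
Then \eqref{eq:diff} gives the decomposition
\begin{equation}\label{eq:dec}
Q_{\alpha-\mu}(\phi)=\E_\Sp(\phi)-K_\mu(\phi)-\frac{\A_d}\mu\Big(\int\phi\,d\sigma\Big)^2 .
\end{equation}

\begin{lemma}\label{lem:kernel}
There are functions $S_1,S_2,S_3$, holomorphic in $\{-1<\operatorname{Re}\mu<p+1\}\times\{|\xi|<1\}$ and real for real arguments, such that for $0<\mu\le\alpha$, $0<s<2$ and $\xi=s^2/4$,
\[
k_\mu(s)=s^{2-p}S_1(\mu,\xi)+S_2(\mu,\xi)+S_3(\mu,\xi)\log s .
\]
They have the following properties.
\begin{itemize}
\item[\rm(a)] If $p\neq2$, then $S_1(0,0)=\kappa\,\frac{p(p+2)}{8(p-2)}$. If $p=2$, then $S_1\equiv0$ and $S_2(0,0)=2\log2-2$.
\item[\rm(b)] In the logarithmic case $S_3(0,0)=-2$. Otherwise $S_3\equiv0$ and $S_2(0,0)=\psi(1)-\psi(p+1)-\pi\cot\frac{\pi p}2$.
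\end{itemize}
Moreover, $|k_\mu(s)|\le C(1+s^{2-p}+|\log s|)$ for $0<\mu\le\alpha$ and $0<s\le2$, and the logarithm is needed only in the logarithmic case.
\end{lemma}

\subsection{Main estimates}

\begin{proposition}\label{prop:secular}
There are $\Theta_0,C>0$ such that if $\sigma(\Omega)=\sigma(B_\Theta)$, $\Theta\le\Theta_0$ and $\mu=\alpha-\beta(\Gamma)$, then
\begin{equation}\label{eq:small}
|K_\mu(\phi)|\le C\big(\Theta^2+\varrho(\Theta)\big)\E_\Sp(\phi)\le\tfrac12\E_\Sp(\phi),\qquad\phi\in C_c^\infty(\Omega),
\end{equation}
and
\begin{equation}\label{eq:secular}
\mu=\A_d\sup_{0\ne\phi\in C_c^\infty(\Omega)}\frac{(\int\phi\,d\sigma)^2}{\E_\Sp(\phi)-K_\mu(\phi)}\le C\Theta^p .
\end{equation}
\end{proposition}

\begin{proof}
Among sets of a given measure, the integral of a decreasing function of $|\theta-\eta|$ is largest over the cap centered at $\eta$. Hence $\int_{\Sp\setminus\Omega}|\theta-\eta|^{-p}\sigma(d\theta)\ge C^{-1}\Theta^{-\alpha}$. For small $\Theta$ this absorbs the constant $c_0$, and we get
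\begin{equation}\label{eq:FK}
\E_\Sp(\phi)\ge C^{-1}\Theta^{-\alpha}\|\phi\|_2^2,\qquad \phi\in C_c^\infty(\Omega).
\end{equation}
The same principle and Lemma~\ref{lem:kernel} give
\[
\int_\Omega|k_\mu(|\theta-\eta|)|\,\sigma(d\theta)\le C\Theta^{-\alpha}\big(\Theta^2+\varrho(\Theta)\big),\qquad\eta\in\Sp .
\]
(If $p\le2$, then $s^{2-p}$ is simply bounded.) Schur's test and \eqref{eq:FK} yield \eqref{eq:small}.

Let $\mathcal T$ be the supremum in \eqref{eq:secular}. By \eqref{eq:small}, \eqref{eq:FK} and the Cauchy--Schwarz inequality, $\mathcal T\le C\Theta^p$. Since $Q_\beta\ge0$ by Lemma~\ref{lem:var}, \eqref{eq:dec} gives $\A_d\mathcal T\le\mu$. Also, $Q_\beta\ge\frac12(1-\A_d\mathcal T/\mu)\E_\Sp$ on $C_c^\infty(\Omega)$. If $\A_d\mathcal T<\mu$, then this and \eqref{eq:FK} contradict Lemma~\ref{lem:var}.
\end{proof}

Theorem~\ref{thm:general}(ii) follows at once from \eqref{eq:small} and \eqref{eq:secular}.

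\subsection{Stereographic projection}\label{sec:stereo}

For $w\in\R^n$ let $J(w)=(1+|w|^2/4)^{-1}$ and $\Pi(w)=J(w)\,(w,1-|w|^2/4)\in\Sp$. The polar angle $\vartheta$ of $\Pi(w)$ satisfies $|w|=2\tan(\vartheta/2)$. In these coordinates
\begin{equation}\label{eq:stereo}
d\sigma=J^n\,dw,\qquad |\Pi(w)-\Pi(v)|^2=J(w)J(v)|w-v|^2 .
\end{equation}
We need the standard conformal invariance of the energy.

\begin{lemma}\label{lem:conf}
If $\phi\in C_c^\infty(\Pi(\R^n))$, then $\E_\Sp(\phi)=\E(J^{(n-\alpha)/2}\,\phi\circ\Pi)$.
\end{lemma}

\begin{proposition}\label{prop:analytic}
Let $D\subset\R^n$ be nonempty, bounded and open. Let $h$ be real analytic near $0$, with $h(0)=1$. Let $\beta_\ve$ be the degree for the cone spanned by
\[
\Omega_\ve=\{\Pi(\ve h(\ve^2|x|^2)x):\ x\in D\}.
\]
Then $\alpha-\beta_\ve=\ve^pF_{D,h}(\ve^2,\varrho(\ve))$ for small $\ve>0$, where $F_{D,h}$ is real analytic near $(0,0)$ and $F_{D,h}(0,0)=\A_dT(D)$.
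\end{proposition}

\begin{proof}
Take $\chi\in C_c^\infty(\R^n)$ equal to $1$ on $D$. For small complex $z$ let
\[
\Psi_z(x)=x+\chi(x)\big(h(z|x|^2)-1\big)x .
\]
For small real $z$ this is a diffeomorphism of $\R^n$. With the dot denoting the bilinear product, we define
\begin{align*}
\gamma_z(x,y)&=\frac{(\Psi_z(x)-\Psi_z(y))\cdot(\Psi_z(x)-\Psi_z(y))}{|x-y|^2},&
J_z&=\big(1+\tfrac z4\Psi_z\cdot\Psi_z\big)^{-1},\\
e_z(x,y)&=\big(\gamma_z(x,y)J_z(x)J_z(y)\big)^{1/2},& j_z&=J_z^{p/2}\det\Psi_z' .
\end{align*}
Here $\gamma_z$ is considered on $\R^n\times\R^n$, and the other functions for $x,y\in D$. All four, and $\det\Psi_z'$ on $\R^n$, are holomorphic in $z$ with values in $L^\infty$, and they equal $1$ at $z=0$.

Let $H$ be the completion of $C_c^\infty(D)$ in the norm $\E^{1/2}$. As $D$ is bounded, $H$ embeds continuously in $L^2(D)$. The forms
\[
\E_z(g)=\frac{\A_n}2\iint\frac{(g(x)-g(y))^2}{|x-y|^p}\,\gamma_z(x,y)^{-p/2}\det\Psi_z'(x)\det\Psi_z'(y)\,dx\,dy
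\]
are bounded on $H$ and holomorphic in $z$, and $\E_0=\E$.

Let $z=\ve^2$. The formula $g(x)=(J^{(n-\alpha)/2}\phi\circ\Pi)(\ve\Psi_z(x))$ identifies $\phi\in C_c^\infty(\Omega_\ve)$ with $g\in C_c^\infty(D)$. By \eqref{eq:stereo} and Lemma~\ref{lem:conf},
\[
\E_\Sp(\phi)=\ve^{n-\alpha}\E_z(g),\qquad \phi\,d\sigma=\ve^ng\,j_z\,dx,\qquad s=\ve|x-y|e_z(x,y).
\]
Therefore $\E_\Sp(\phi)-K_\mu(\phi)=\ve^{n-\alpha}\mathcal F(g)$, where
\[
\mathcal F(g)=\E_z(g)-\A_d\iint N(x,y)j_z(x)j_z(y)g(x)g(y)\,dx\,dy,\qquad N=\ve^pk_\mu(s).
\]
We put $Y=\varrho(\ve)$ and $\tau=\ve^p$. By Lemma~\ref{lem:kernel},
\begin{equation}\label{eq:N}
N=z\,(|x-y|e_z)^{2-p}S_1+\tau\big[S_2+S_3\log(|x-y|e_z)\big]-YS_3,
\end{equation}
where the $S_i$ are evaluated at $(\mu,z|x-y|^2e_z^2/4)$. In the logarithmic case $\tau=z^{p/2}$, and otherwise $\tau=Y$. In both cases $\tau$ is a monomial in $(z,Y)$.

We now regard $z$, $Y$, $\mu$ as independent small complex variables. Since $p-2<n$, the kernels $|x-y|^{2-p}$, $1$ and $|\log|x-y||$ satisfy Schur's test on $D$. So $\mathcal F$ is a holomorphic family of bounded forms on $H$, and $\mathcal F=\E$ if $z=Y=0$. By the Neumann series, the problem
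\[
\mathcal F(g,v)=\int j_zv\,dx\quad\text{for all }v\in H
\]
has a unique solution $g\in H$, and $\mathcal T(z,Y,\mu)=\int j_zg\,dx$ is holomorphic near $(0,0,0)$. For real arguments $\mathcal F$ is an inner product, hence $\mathcal T=\sup_v(\int j_zv)^2/\mathcal F(v)$. In particular, $\mathcal T(0,0,\mu)=T(D)$.

Let $\mu=\alpha-\beta_\ve$. By Proposition~\ref{prop:secular}, $\mu\to0$ as $\ve\to0$, and $\mu=\A_d\,\ve^p\,\mathcal T(z,Y,\mu)$. So $\rho=\mu/\ve^p$ tends to $\A_dT(D)$ and solves
\begin{equation}\label{eq:implicit}
\rho=\A_d\,\mathcal T(z,Y,\tau\rho).
\end{equation}
At $z=Y=0$ the right-hand side does not depend on $\rho$. By the implicit function theorem, near $(z,Y,\rho)=(0,0,\A_dT(D))$ the solutions of \eqref{eq:implicit} form the graph of a holomorphic function $\rho=F_{D,h}(z,Y)$, which is real for real arguments.
\end{proof}

For $h(z)=2/(1+\sqrt{1+z})$ the point of $\Omega_\ve$ corresponding to $x$ has $\tan\vartheta=\ve|x|$. Then $\Omega_\ve$ spans $\Gamma^\ve$, which proves Theorem~\ref{thm:general}(i).

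\subsection{Proof of Theorem~\ref{thm:caps}}

We take the unit ball of $\R^n$ for $D$, $h\equiv1$ and $\ve=2\tan(\Theta/2)$, so that $\Omega_\ve=B_\Theta$. Let $g_0\in H$ solve $\E(g_0,v)=\int v$ for all $v\in H$, and let $T=T(D)=\int g_0$.

\begin{lemma}\label{lem:ball}
We have $\A_dT=B_{d,\alpha}$,
\[
\int|x|^2g_0\,dx=\frac{nT}{p+2},\qquad \A_n\iint|x-y|^{2-p}g_0(x)g_0(y)\,dx\,dy=\frac{2\alpha T}{p+2}.
\]
If $p=2$, then $\iint\log|x-y|\,g_0(x)g_0(y)\,dx\,dy=-(\log2+\frac14)T^2$.
\end{lemma}

Since $\mathcal T(0,0,\mu)$ does not depend on $\mu$, the functions $F_{D,1}(z,Y)$ and $\A_d\mathcal T(z,Y,0)$ agree to first order at $(0,0)$. Now $\E_z=\E$ and $j_z=1-pz|x|^2/8+O(z^2)$. So the Neumann series gives, up to $O(|z|^2+|Y|^2)$,
\[
\mathcal T(z,Y,0)=T-\frac{pz}4\int|x|^2g_0\,dx+\A_d\iint N_1(x,y)g_0(x)g_0(y)\,dx\,dy,
\]
where $N_1$ is the part of \eqref{eq:N} linear in $(z,Y)$. By Lemma~\ref{lem:kernel},
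\[
N_1=\frac{c_2}{B_{d,\alpha}}\,Y+z\cdot\begin{cases}\kappa\frac{p(p+2)}{8(p-2)}|x-y|^{2-p},&p\ne2,\\[2pt] 2\log2-2-2\log|x-y|,&p=2.\end{cases}
\]
By Lemma~\ref{lem:ball}, $F_{D,1}=B_{d,\alpha}(1+c_1'z+c_2Y+\cdots)$, where
\[
c_1'=\frac{\alpha p}{4(p-2)}-\frac{np}{4(p+2)}\quad\text{if }p\ne2 .
\]
If $p=2$, then $B_{d,\alpha}=\frac14$ and $c_1'=-\frac18+\frac14(4\log2-\frac32)=\log2-\frac12$.

Finally, $\ve=\Theta\,\ell(\Theta^2)$, where $\ell(z)=1+z/12+\cdots$ is analytic. In the logarithmic case $\varrho(\ve)=\ell^p[\varrho(\Theta)-(\Theta^2)^{p/2}\log\ell]$, and otherwise $\varrho(\ve)=\ell^p\varrho(\Theta)$. Thus $(\ve^2,\varrho(\ve))$ is an analytic function of $(\Theta^2,\varrho(\Theta))$ whose linear part is the identity. The factor $\ve^p=\Theta^p\ell^p$ gives $c_1=c_1'+p/12$, and the theorem follows.

\subsection{Separation of variables and proof of Theorem~\ref{thm:exact}}\label{sec:sep}

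For $x\in\R^d$ and $y>0$ we consider the operator
\[
\LL=\Delta_x+\partial_y^2+\frac{1-\alpha}y\,\partial_y .
\]

\begin{lemma}\label{lem:ext}
Let $V$ be continuous on $\R^d\times[0,\infty)$ and homogeneous of degree $\lambda\in(0,\alpha)$. Suppose that $V$ is $C^2$ and $\LL V\le0$ for $y>0$. If $V$ is a smooth function of $(x,y^2)$ near $(x_0,0)$, then $v=V(\cdot,0)$ satisfies $\lap v(x_0)\le0$.
\end{lemma}

We first find $(\Lambda,q)$. Over the functions admitted in \eqref{eq:min} we let
\[
E_1(\Lambda)=\inf_f\int_c^1(Pf'^2-\Lambda x^2f^2)\,m\,dx,\qquad
E_2(\Lambda)=\inf_g\int_{-c}^c(|P|g'^2+\Lambda x^2g^2)\,m\,dx .
\]
These are Sturm--Liouville problems with endpoints of Bessel type. Indeed, in the variable $\rho=|x-x_0|^{1/2}$ the weights of the squared derivative and of the squared function are both comparable to $\rho^{1-\alpha}$ at $x_0=\pm c$, and to $\rho^{n-1}$ at $x_0=1$. Hence the spectra are discrete, the infima are attained by positive eigenfunctions, and no other eigenvalue has a positive eigenfunction.

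The Frobenius exponents of \eqref{eq:Heun} are $0$ and $\alpha/2$ at $\pm c$, and $0$ and $(3-d)/2$ at $1$. The Dirichlet condition selects the vanishing solution, and the natural condition $Pmf'\to0$ selects the regular one. Consequently, $(\Lambda,q)$ has the properties required in the theorem if and only if $E_1(\Lambda)=-q$ and $E_2(\Lambda)=q$.

The function $E_1+E_2$ is continuous. It is strictly decreasing, because the denominator in \eqref{eq:min} is positive and the infima are attained. It is positive at $\Lambda=0$. The function $|x^2-c^2|^{\alpha/2}$ solves \eqref{eq:Heun} with $(\Lambda,q)=(\alpha d,\alpha)$. Testing with it, we get $E_1(\alpha d)\le-\alpha$ and $E_2(\alpha d)<\alpha$. The last inequality is strict because this function is not regular at $c$. So $E_1+E_2$ has exactly one zero $\Lambda$. It lies in $(0,\alpha d)$ and equals the minimum in \eqref{eq:min}. We define $\lambda\in(0,\alpha)$ by $\lambda(\lambda+d-\alpha)=\Lambda$.

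We now construct $M$. For $y\ge0$ and $r=|(x,y)|>0$ we define $a\in[c,1]$ and $b\in[-c,c]$ by
\begin{equation}\label{eq:coord}
x_d=\frac{r\,ab}c,\qquad |\tx|^2=r^2\frac{(1-a^2)(1-b^2)}{1-c^2},\qquad y^2=r^2\frac{(a^2-c^2)(c^2-b^2)}{c^2(1-c^2)} .
\end{equation}
Thus $a^2$ and $b^2$ are the roots of a quadratic polynomial with coefficients analytic in $(x,y^2)$:
\begin{equation}\label{eq:sym}
a^2b^2=c^2x_d^2/r^2,\qquad a^2+b^2=1+a^2b^2-(1-c^2)|\tx|^2/r^2 .
\end{equation}
It follows that $a$ and $b=cx_d/(ra)$ are continuous, and analytic in $(x,y^2)$ except where $a=|b|=c$. For $y=0$ and $x=\theta\in\Sp$, the pair $(a,b)$ equals $(\theta_d,c)$ if $\theta_d\ge c$, $(c,\theta_d)$ if $|\theta_d|\le c$, and $(-\theta_d,-c)$ if $\theta_d\le-c$.

On functions of $(|\tx|,x_d,y)\in\R^3$, $\LL$ is the Laplacian with weight $|\tx|^{n-1}y^{1-\alpha}$. In the coordinates \eqref{eq:coord} the Euclidean metric of $\R^3$ is
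\begin{equation}\label{eq:metric}
dr^2+r^2(a^2-b^2)\Big(\frac{da^2}{P(a)}-\frac{db^2}{P(b)}\Big),
\end{equation}
and the weighted volume element is a multiple of $r^{d+1-\alpha}(a^2-b^2)m(a)m(b)\,dr\,da\,db$. Therefore
\[
\LL=\partial_r^2+\frac{d+1-\alpha}r\,\partial_r+\frac{\mathcal D_a-\mathcal D_b}{r^2(a^2-b^2)},\qquad \mathcal Df=\frac{(Pmf')'}m .
\]
We let
\begin{equation}\label{eq:U}
U=r^\lambda f(a)g(b).
\end{equation}
This function is continuous on $\R^d\times[0,\infty)$. It is analytic for $y>0$, because $f$ is regular at $1$. By \eqref{eq:Heun},
\[
\LL U=\frac U{r^2}\Big[\Lambda+\frac{(q-\Lambda a^2)-(q-\Lambda b^2)}{a^2-b^2}\Big]=0 .
\]

We claim that $U$ is analytic in $(x,y^2)$ near $\Gamma_\Theta\times\{0\}$. This follows directly from the endpoint conditions, except at the points with $a=b=c$ when $\Theta>\pi/2$. Near those points $f$ and $g$ are multiples of the same regular solution. So $f(a)g(b)$ is a symmetric analytic function of $(a^2,b^2)$, hence an analytic function of the two quantities in \eqref{eq:sym}. The claim is proved.

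By Lemma~\ref{lem:ext}, applied to $U$ and $-U$, the function $U(\cdot,0)$ is $\alpha$-harmonic on $\Gamma_\Theta$. It is also continuous, nonnegative and zero off $\Gamma_\Theta$. These properties characterize the multiples of $M$ (\cite[Theorem~3.2]{BB}, see also \cite[Section~1]{BSS}). Thus $\lambda=\beta(\Theta)$ and \eqref{eq:profile} holds, which proves Theorem~\ref{thm:exact}.

\section{Technical details}\label{sec:tech}

\subsection{Proof of Lemma~\ref{lem:var}}

The function $M$ is bounded on $\Sp$. On $\Gamma$ it is smooth and positive, and $\lap M=0$ there \cite[Section~3]{BBy}. We use the usual ground state argument, cf.\ \cite{FLS}. Let $\phi\in C_c^\infty(\Omega)$, and let $\chi=\phi^2/M\in C_c^\infty(\Omega)$. We have
\[
(M(\theta)-M(\eta))(\chi(\theta)-\chi(\eta))\le(\phi(\theta)-\phi(\eta))^2 .
\]
Hence $Q_\beta(\phi)\ge Q_\beta(M,\chi)=0$ by \eqref{eq:weak}.

Suppose that the infimum is positive. By \eqref{eq:diff} and Schur's test,
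\[
|Q_\lambda(\phi)-Q_\beta(\phi)|\le(\nu_\lambda-\nu_\beta)\|\phi\|_2^2,\qquad\beta<\lambda<\alpha .
\]
So the corresponding infimum is positive for some $\lambda\in(\beta,\alpha)$ as well. By Lemma~\ref{lem:kernel}, whose proof is independent of the present one, $u_\lambda$ is comparable to $s^{-p}$. Thus $Q_\lambda$ is coercive on the closure $H(\Omega)$ of $C_c^\infty(\Omega)$ in $H^{\alpha/2}(\Sp)$.

Let $\phi_1$ be the minimizer of $Q_\lambda(\phi)-2\nu_\lambda\int\phi\,d\sigma$ on $H(\Omega)$. Since $\nu_\lambda>0$, passing to $|\phi_1|$ does not increase this functional, so $\phi_1\ge0$. The function $\phi=1+\phi_1$ satisfies $Q_\lambda(\phi,\chi)=0$ for all $\chi\in C_c^\infty(\Omega)$. Let $\Phi(x)=|x|^\lambda\phi(x/|x|)$. For $G\in C_c^\infty(\Gamma)$ we have
\[
\int_{\R^d}\Phi\,\lap G\,dx=-Q_\lambda(\phi,\chi),\qquad\text{where}\quad\chi(\theta)=\int_0^\infty G(r\theta)r^{\lambda-\alpha+d-1}dr .
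\]
Indeed, for smooth $\phi$ this follows from \eqref{eq:weak} and scaling, and both sides are continuous in $\phi\in H^{\alpha/2}(\Sp)$. Thus $\lap\Phi=0$ on $\Gamma$ in the sense of distributions.

By Weyl's lemma for $\lap$ \cite[Section~3]{BBy}, we may modify $\Phi$ on a null set so that it is continuous on $\Gamma$ and $\Phi(x)=\mathbb E_x\Phi(X_{\tau_O})$ for $x\in O$ and all open $O\Subset\Gamma$. We may assume that $\Phi(x)\ge|x|^\lambda$ everywhere.

Fix $x\in\Gamma$ and $R>|x|$, and let $B=\Gamma\cap\{|\cdot|<R\}$. Take open sets $O_j\Subset B$ increasing to $B$. By quasi-left continuity, $X_{\tau_{O_j}}\to X_{\tau_B}$ almost surely. Fatou's lemma gives $\mathbb E_x|X_{\tau_B}|^\lambda\le\Phi(x)$. Since $M(X_{\tau_B})=0$ unless $|X_{\tau_B}|\ge R$, \eqref{eq:M} yields
\[
M(x)\le R^{\beta-\lambda}\,\Phi(x)\,\sup_\Sp M .
\]
Letting $R\to\infty$ we get $M(x)=0$, a contradiction.

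\subsection{Proof of Lemma~\ref{lem:kernel}}

We write $|r\theta-\eta|^2=(1+r)^2-4r(1-\xi)$ in \eqref{eq:u}, expand in powers of $1-\xi$, and integrate term by term. Using $(p+1)_{2k}=4^k(\frac{p+1}2)_k(\frac p2+1)_k$ we obtain
\begin{equation}\label{eq:hyp}
u_{\alpha-\mu}(s)=B(\mu,p+1-\mu)\,{}_2F_1\big(\mu,p+1-\mu;\tfrac p2+1;1-\xi\big).
\end{equation}
For $\xi\ge1/2$ the hypergeometric factor is $1+O(\mu)$, while $B(\mu,p+1-\mu)=1/\mu+O(1)$. So $k_\mu$ is bounded there, uniformly in $\mu\in(0,\alpha]$. For $\xi\le1/2$ the asserted bound will follow from the representation of $k_\mu$.

If $p/2$ is not an integer, then the connection formula \cite[15.3.6]{AS} and the duplication and reflection formulas give
\[
u_{\alpha-\mu}(s)=\kappa s^{-p}\,{}_2F_1\big(\tfrac p2+1-\mu,\mu-\tfrac p2;1-\tfrac p2;\xi\big)+b(\mu)\,{}_2F_1\big(\mu,p+1-\mu;\tfrac p2+1;\xi\big),
\]
where
\[
b(\mu)=\frac{\Gamma(\mu)\Gamma(p+1-\mu)}{\Gamma(p+1)}\,\frac{\sin\pi(\frac p2-\mu)}{\sin\frac{\pi p}2}=\frac1\mu+\psi(1)-\psi(p+1)-\pi\cot\frac{\pi p}2+O(\mu).
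\]
The first term minus $\kappa s^{-p}$ defines $s^{2-p}S_1$. At $\mu=0$ the coefficient of $\xi$ in the first series is $p(p+2)/(2(p-2))$, which gives $S_1(0,0)$. The second term minus $1/\mu$ defines $S_2$. It is holomorphic at $\mu=0$, because the second series equals $1$ there.

If $p=2j$ with an integer $j$, then \cite[15.3.12]{AS} gives
\begin{align*}
u_{\alpha-\mu}(s)&=\kappa s^{-p}\sum_{k=0}^{j-1}\frac{(\mu-j)_k(j+1-\mu)_k}{k!\,(1-j)_k}\xi^k
-\frac{(1-\mu)_p}{p!}\sum_{k=0}^\infty\frac{(\mu)_k(p+1-\mu)_k}{k!\,(j+1)_k}\xi^k\,[\log\xi+d_k],\\
d_k&=\psi(\mu+k)+\psi(p+1-\mu+k)-\psi(k+1)-\psi(k+j+1).
\end{align*}
The finite sum defines $S_1$ as before, and $S_1\equiv0$ if $j=1$. The coefficients of the series grow at most polynomially in $k$, locally uniformly in $\mu$. The only singularity in the strip comes from $\psi(\mu)=-1/\mu+\psi(1)+O(\mu)$ in $d_0$, and it contributes exactly the pole $1/\mu$. Since $\log\xi=2\log s-2\log2$, we obtain $S_2$ and $S_3$, with $S_3(0,0)=-2$. For $p=2$ the term with $k=0$ contributes
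\[
-\big(1-\tfrac32\mu+O(\mu^2)\big)\big[\log\xi-\tfrac1\mu+\tfrac12+O(\mu)\big].
\]
After subtracting $1/\mu$, this tends to $-2-\log\xi$ as $\mu\to0$. Hence $S_2(0,0)=2\log2-2$.

\subsection{Proof of Lemma~\ref{lem:conf}}

Let $h_0=J^{(n-\alpha)/2}$. On $\R^n$ we have $-\lap h_0=c_0J^{p/2}$. For $\alpha<n$ this is classical, see, e.g., \cite{DKK}. For $n=1$ it extends to all $\alpha\in(0,2)$, since both sides are analytic in $\alpha$. For $g=\phi\circ\Pi$ we use the identity
\[
\E(h_0g)=\frac{\A_n}2\iint\frac{(g(w)-g(v))^2}{|w-v|^p}h_0(w)h_0(v)\,dw\,dv-\int g^2h_0\,\lap h_0\,dw .
\]
By \eqref{eq:stereo}, the two terms on the right are the two terms of $\E_\Sp(\phi)$.

\subsection{Proof of Lemma~\ref{lem:ball}}

By \cite{Dy},
\[
g_0(x)=\frac{\Gamma(\frac n2)}{2^\alpha\Gamma(\frac p2)\Gamma(1+\frac\alpha2)}(1-|x|^2)_+^{\alpha/2},\qquad -\lap(x_ig_0)=\frac pn\,x_i\quad\text{for }|x|<1 .
\]
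The values of $\A_dT$ and $\int|x|^2g_0$ are beta integrals. Expanding the products in the definition of $\E$, we get
\[
\frac{\A_n}2\iint\frac{(x_i-y_i)^2}{|x-y|^p}g_0(x)g_0(y)\,dx\,dy=\E(x_ig_0)-\E(g_0,x_i^2g_0)=\Big(\frac pn-1\Big)\int x_i^2g_0\,dx .
\]
Summing over $i$ gives the third formula. If $p=2$, then $g_0/T$ is the semicircle density on $[-1,1]$. Its second moment is $\frac14$, and $\int\log|x-y|\,g_0(y)\,dy=(x^2-\frac12-\log2)T$ for $|x|\le1$. The last formula follows.

\subsection{Proof of Lemma~\ref{lem:ext}}

Let $\mathcal Pv$ be the convolution of $v$ with the probability kernel $Cy^\alpha(|x|^2+y^2)^{-(d+\alpha)/2}$. It is a continuous $\lambda$-homogeneous extension of $v$, and $\LL\mathcal Pv=0$ \cite{CS}. Let $\lambda<\lambda'<\alpha$ and $\delta>0$. The function $V-\mathcal Pv+\delta\,\mathcal P(|\cdot|^{\lambda'})$ is a supersolution. It is nonnegative for $y=0$ and on large half-spheres, hence everywhere by the minimum principle. Letting $\delta\to0$ we get $\mathcal Pv\le V$. Therefore
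\[
\frac C{\A_d}\lap v(x_0)=\lim_{y\to0}\frac{\mathcal Pv(x_0,y)-v(x_0)}{y^\alpha}\le\lim_{y\to0}\frac{V(x_0,y)-v(x_0)}{y^\alpha}=0 .
\]

\subsection{Proof of Corollary~\ref{cor:FH}}

We may assume that $\Theta<\pi/2$. Let $\beta=\beta(\Theta)$, let $U$ be given by \eqref{eq:U}, and let $\nabla$ be the gradient in $(x,y)$. We put $t=y^2/2$ and $W=U_t=U_y/y$. In the variables $(x,t)$,
\[
\LL=\Delta_x+2t\partial_t^2+(2-\alpha)\partial_t,\qquad \LL W=-2W_t .
\]
The function $U$ is positive and smooth in $(x,t)$ on the set
\[
\Sigma=\{y>0\}\cup(\Gamma_\Theta\times\{0\})=\{a>c,\ b>-c\}.
\]
If a smooth function $G$ has a local minimum at a point of $\Sigma$, then at that point
\begin{equation}\label{eq:atmin}
\nabla_xG=0,\qquad tG_t=0,\qquad G_t\ge0,\qquad \LL G\ge0 .
\end{equation}
The corollary will follow from the next estimate.

\begin{lemma}\label{lem:P}
We have $|\nabla U|^2\le\alpha UW$ on $\Sigma$.
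\end{lemma}

\begin{proof}
We first look at $U$ near $\Gamma_\Theta^c\times\{0\}$. Let $\varphi=f'/f$ on $(c,1]$ and $\varphi=g'/g$ on $(-c,c]$, and let
\[
Z_1(x)=\beta x^2+x(1-x^2)\varphi(x),\qquad Z_2(x)=\beta^2x^2+P(x)\varphi(x)^2 .
\]
Since $W=\nabla U\cdot\nabla\log y$, \eqref{eq:coord} and \eqref{eq:metric} give
\[
r^2(a^2-b^2)\frac WU=Z_1(a)-Z_1(b),\qquad r^2(a^2-b^2)\frac{|\nabla U|^2}{U^2}=Z_2(a)-Z_2(b).
\]
We have $\varphi(x)=\alpha x/(x^2-c^2)+O(1)$ as $x\downarrow c$ and as $x\downarrow-c$. Hence $Z_2-\alpha Z_1$ is bounded on both intervals. Also, $Z_1(a)\to+\infty$ as $a\downarrow c$, and $Z_1(b)\to-\infty$ as $b\downarrow-c$. Thus, when $\min(a-c,b+c)\to0$, eventually $W>0$, and
\begin{equation}\label{eq:ratio}
\frac{|\nabla U|^2}{UW}\to\alpha .
\end{equation}

Next we show that $W>0$ on $\Sigma$. If $W$ takes a negative value, then it has a negative minimum $-\delta$ on $\Sigma\cap\{r=1\}$. By homogeneity, $G=W+\delta r^{\beta-2}$ is nonnegative and has a zero in $\Sigma$. But
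\[
(\LL+2\partial_t)G=\delta(\beta-2)(\beta+d-\alpha)r^{\beta-4}<0,
\]
contrary to \eqref{eq:atmin}. So $W\ge0$, and $W>0$ for $y>0$ by the strong maximum principle. Since $\operatorname{div}(y^{3-\alpha}\nabla W)=0$, the divergence theorem shows that for $x\in\Gamma_\Theta$ the value $W(x,0)$ is the $y^{3-\alpha}$-weighted mean of $W$ over a small half-sphere centered at $(x,0)$. Hence $W(x,0)>0$, too.

Suppose that $\gamma=\sup_\Sigma|\nabla U|^2/(UW)>\alpha$. By homogeneity and \eqref{eq:ratio}, the supremum is finite and attained. So
\[
G=\gamma UW-|\nabla_xU|^2-2tW^2
\]
is nonnegative and has a zero in $\Sigma$. We write $k=2-\gamma$, $\xi=\nabla_xU$, $\zeta=\nabla_xW$, $w=W_t$, and $A$ for the Hessian of $U$ in $x$. We use $\LL U=0$, $\LL\xi=0$, $\LL W=-2w$ and the product rule
\[
\LL(uv)=u\LL v+v\LL u+2\nabla_xu\cdot\nabla_xv+4tu_tv_t .
\]
They give
\begin{align}
\nabla_xG&=\gamma W\xi+(\gamma U-4tW)\zeta-2A\xi,\nonumber\\
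G_t&=(\gamma U-4tW)w-2\xi\cdot\zeta-kW^2,\nonumber\\
\tfrac12\LL G+G_t&=-k\,\xi\cdot\zeta-(2k+4)tWw-|A|^2-4t|\zeta|^2-4t^2w^2+(\alpha-\gamma-2k)W^2,\label{eq:LG}
\end{align}
where $|A|$ is the Hilbert--Schmidt norm.

We now work at a zero of $G$, and we multiply $U$ by a positive constant so that $W=1$ there. Then $\gamma U-4t=|\xi|^2-2t$. If $\xi=0$, then $2t=\gamma U>0$, and $G_t=0$ gives $2tw=-k$. So \eqref{eq:LG} is at most $\alpha-\gamma$.

If $\xi\ne0$, we let $\nu=\xi\cdot\zeta/|\xi|^2$ and $h=\xi\cdot A\xi/|\xi|^2$. Then $|A|^2\ge h^2$ and $|\zeta|^2\ge\nu^2|\xi|^2$. Therefore \eqref{eq:LG} is at most
\[
\alpha-\gamma-(h+2tw+k)^2+\Big[(2h+k-2)(2tw+k)-k\nu|\xi|^2-4t\nu^2|\xi|^2\Big].
\]
From $\xi\cdot\nabla_xG=0$ we get $2h+k-2=(|\xi|^2-2t)\nu$. Hence the square bracket equals
\[
2t\nu\big[(|\xi|^2-2t)w-2\nu|\xi|^2-k\big]=2\nu\,tG_t=0 .
\]
In both cases $\frac12\LL G+G_t\le\alpha-\gamma<0$, which contradicts \eqref{eq:atmin}.
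\end{proof}

Let $V=y^\alpha/U$. Since $\LL y^\alpha=\LL U=0$, Lemma~\ref{lem:P} gives
\[
\LL V=2y^\alpha U^{-3}\big(|\nabla U|^2-\alpha UW\big)\le0,\qquad y>0 .
\]
By \eqref{eq:coord}, $V$ is a positive multiple of $r^{\alpha-\beta}f_*(a)g_*(b)$, where
\[
f_*(a)=\frac{(a^2-c^2)^{\alpha/2}}{f(a)},\qquad g_*(b)=\frac{(c^2-b^2)^{\alpha/2}}{g(b)} .
\]
The function $f_*$ is positive and analytic on $[c,1]$. The function $g_*$ is analytic on $[-c,c)$ and comparable to $(c-b)^{\alpha/2}$. Equation \eqref{eq:Heun} is invariant under $x\mapsto-x$, so $f_*(x)$ and $g_*(-x)$ are multiples of the same analytic function near $c$. As in Section~\ref{sec:sep}, it follows that $V$ extends continuously to $y=0$ and is analytic in $(x,y^2)$ near $\Gamma'\times\{0\}$, where
\[
\Gamma'=\{x:\ x_d<c|x|\}=-\Gamma_{\pi-\Theta}.
\]
Thus $v=V(\cdot,0)$ is continuous and homogeneous of degree $\alpha-\beta$, and on $\Sp$ it is comparable to $\operatorname{dist}(\cdot,\R^d\setminus\Gamma')^{\alpha/2}$. It is smooth on $\Gamma'$, and $\lap v\le0$ there by Lemma~\ref{lem:ext}. According to \cite[Lemma~2.2]{BSS}, the degree of a function with these properties does not exceed the degree of the Martin kernel of the circular cone $\Gamma'$. Hence $\alpha-\beta(\Theta)\le\beta(\pi-\Theta)$.

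\end{document}
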